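\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{assumptions}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\begin{center}
{\Large\textbf{Exact and efficient comparison of paired event times\\ under unknown selection}}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\hrule
\vspace{0.6cm}
\noindent\textbf{Abstract:} Single-arm oncology trials compare a patient's progression-free survival under an experimental treatment with the same patient's time to progression under the previous one. If enrolment depends on the first of these times, regression to the mean can make an ineffective treatment appear effective with probability tending to one. Informative censoring adds a further bias.

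We allow the probability of observing a pair to depend on the first time, the second time, and an unobserved frailty through three arbitrary unknown factors. If the two times are exchangeable up to an acceleration factor and have a totally positive density, a binomial test that counts cycles of three patients keeps its level at every sample size. Without the positive dependence, no valid test has power above its level at any distribution with a density.

Our main result is a confidence bound for the acceleration factor which is valid in finite samples throughout the model and attains the semiparametric efficiency bound at every regular distribution. We compute the information and determine when it vanishes. It is positive in Weibull models with any non-degenerate frailty, and zero for log-normal errors.

\vspace{0.6cm}
\hrule

\section{Introduction}

Trials of molecularly guided cancer therapy often have no control group. Following \citet{vonhoff}, each patient serves as his or her own control: the time to progression $T_1$ under the last standard therapy is compared with the progression-free survival (PFS) time $T_2$ under the new therapy, usually through the PFS ratio $T_2/T_1$.

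The statistical literature on this design has concentrated on right-censoring; see \citet{texier}, \citet{chen}, and \citet{edelmann}. Building on \citet{dobler}, \citet{munko} recently obtained asymptotically valid tests for probabilities related to the PFS ratio and for restricted mean survival times. Their tests describe how $T_2$ compares with $T_1$ among the enrolled patients, provided that censoring is independent.

The clinical question, however, is whether the treatment caused the difference. A patient is enrolled after $T_1$ has been seen, and possibly because it was short. Enrolment may also depend on the patient's unrecorded condition, and patients may leave the study because progression is near. The rules behind these decisions are unknown. This paper asks whether a treatment effect can then still be tested with a guaranteed error rate, and how precisely it can be estimated.

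We answer both questions for a model in which the three mechanisms act multiplicatively and are otherwise arbitrary. The idea is to compare triples of patients. Suppose one patient moves from a short time to a medium one, a second from medium to long, and a third from long to short. Selection gives this cycle the same weight as the reversed cycle, and without a treatment effect the two are equally likely. With continuous times, cycles never close exactly. We show that total positivity fixes the sign of the resulting error, however irregular the selection is.

Section~\ref{sec:model} introduces the model and reviews related methods. Section~\ref{sec:inf} contains the results. Theorem~\ref{thm:sign} provides an exact binomial test, and Theorem~\ref{thm:hard} shows that the assumption of positive dependence cannot simply be dropped. Theorem~\ref{thm:bound} gives the information bound. Our main Theorems~\ref{thm:valid} and~\ref{thm:eff} show that a single confidence bound is valid in finite samples and attains this bound. To our knowledge, neither a finite-sample valid test nor an efficient procedure was available for continuous paired data under such selection. Section~\ref{sec:ex} treats the standard frailty models, and Section~\ref{sec:disc} discusses limitations. The proofs are collected in the appendix.

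\section{Model and Motivation}\label{sec:model}

Write $X=\log T_1$ and $Y=\log T_2$. To motivate the model, suppose that $X$ and $Y-\beta$ are independent with a common density $f(\cdot\mid U)$ given a frailty $U$. Thus the treatment multiplies the time to progression by $e^\beta$. Suppose further that, given $(U,X,Y)$, the patient is enrolled and both times are uncensored with probability
\[
v(U)\,a(X)\,b(Y).
\]
The factor $a$ covers eligibility rules based on $T_1$, and $v$ covers selection on the patient's condition. Independent censoring at $C$ corresponds to $b(y)=P(C\ge e^y)$. Since $b$ is arbitrary, censoring may also depend on $T_2$ itself. The complete pairs then have a density proportional to $a(x)b(y)s(x,y-\beta)$, where $s(x,y)=\E\{v(U)f(x\mid U)f(y\mid U)\}$.

The function $s$ is symmetric. If $f$ has a monotone likelihood ratio in a scalar frailty, the composition formula of \citet{karlin} shows that $s$ is also totally positive of order two (TP$_2$), i.e.,
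\[
s(x,y)s(x',y')\ge s(x,y')s(x',y)\qquad\text{for } x\le x',\ y\le y'.
\]
This includes proportional hazards frailty models with any baseline hazard, and accelerated failure time models with log-concave error density, whatever the frailty distribution.

We retain only these two properties. Let $\cP_\beta$ be the set of all probability measures
\begin{equation}\label{eq:model}
P(\mathrm dx,\mathrm dy)=s(x,y-\beta)\,\nu_1(\mathrm dx)\,\nu_2(\mathrm dy),
\end{equation}
where $s:\R^2\to(0,\infty)$ is measurable, symmetric and TP$_2$, and $\nu_1,\nu_2$ are arbitrary $\sigma$-finite measures. Discrete times are allowed. The data are the complete pairs $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, which are independent with law $P$ given their number. We assume nothing about incomplete pairs and do not use them.

\paragraph{Methods based on the PFS ratio.} Let $(T_1,T_2)$ be exchangeable with a density, so that there is no effect, and enrol the patients with $T_1\le c$. Then
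\[
P(T_2>T_1\mid T_1\le c)=\tfrac12+\tfrac12P(T_2>c\mid T_1\le c).
\]
This typically exceeds $1/2$, and any consistent test that takes $1/2$ as its null value will eventually reject. Handling the censoring correctly does not help, because the appropriate null value depends on the unknown selection.

\paragraph{Corrections for regression to the mean.} Classical corrections assume normality and a specified selection rule \citep{james,senn}, or a parametric error distribution and baseline data from the unselected population \citep{robbins}. In panel data, selection on both frailty and past outcomes generally invalidates difference-in-differences \citep{ghanem}. \citet{zhang} handles such selection, in a more general form than ours, by using untreated units and long pre-treatment histories. Neither is available in our design.

\paragraph{Quasi-symmetry.} For square contingency tables, model~\eqref{eq:model} with $\beta=0$ and without the TP$_2$ condition is the quasi-symmetry model of \citet{caussinus}. It is characterized by the cycle criterion of \citet{kolmogorov}, and exact conditional tests are known; see \citet{bocci}. It is also classical that odds ratios and the local dependence function of \citet{holland} are unaffected by factors $a(x)b(y)$; \citet{liang} use this to remove sampling bias in parametric regression. Exact tests for tables do not solve our problem, because grouping continuous times destroys quasi-symmetry.

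\section{Statistical Inference}\label{sec:inf}

Throughout, $\alpha\in(0,1/2]$, $\Phi$ is the standard normal distribution function, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. The parameter ranges over a given compact interval $\cB$.

\subsection{The cycle sign test}

A \emph{hexagon} consists of intervals $A_1<A_2<A_3$ and $B_1<B_2<B_3$, where an inequality between sets is meant to hold for all their elements. It has three \emph{forward} and three \emph{backward} cells,
\[
A_1\times B_2,\quad A_2\times B_3,\quad A_3\times B_1
\qquad\text{and}\qquad
A_1\times B_3,\quad A_3\times B_2,\quad A_2\times B_1 .
\]
Let $\Pi^+$ and $\Pi^-$ be the products of the probabilities of the forward and the backward cells, respectively. The hexagon has \emph{sign} $+1$ at $\beta$ if
\[
B_1-\beta\le A_1,\qquad A_2\le B_2-\beta,\qquad B_3-\beta\le A_3,
\]
and sign $-1$ if all three inequalities are reversed. All our validity statements rest on the following inequality.

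\begin{lem}\label{lem:cycle}
If $P\in\cP_\beta$ and a hexagon has sign $\chi$ at $\beta$, then $\chi(\Pi^+-\Pi^-)\le0$.
\end{lem}

To test $H_0^\beta:P\in\cP_\beta$, fix finitely many hexagons that have a sign at $\beta$ and whose cells are all disjoint. Call a hexagon \emph{decided} if its cells contain exactly three pairs, and these occupy either the three forward or the three backward cells. A \emph{success} is a forward outcome in a hexagon of sign $+1$ or a backward outcome in a hexagon of sign $-1$. With $N$ decided hexagons and $N^+$ successes, let
\[
\varphi^{\mathrm{sign}}:=1\Big\{2^{-N}\sum_{j\ge N^+}\binom Nj\le\alpha\Big\}.
\]

The next two assumptions are used only for power and efficiency. We write $\partial_1,\partial_2$ for partial derivatives.

\begin{assumptions}\label{ass:reg}
$P$ has the density $p(x,y)=a(x)b(y)s(x,y-\beta_0)$, with $\beta_0$ in the interior of $\cB$, where
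\begin{enumerate}
\item[(1)] $a,b\ge0$ have bounded variation, and $\{a>0\}$ and $\{b>0\}$ are intervals;
\item[(2)] $s>0$ is symmetric, bounded, and has bounded continuous derivatives up to order three; moreover, $\iint\{s+(\partial_2s)^2/s\}<\infty$ and $\gamma:=\partial_1\partial_2\log s>0$.
\end{enumerate}
\end{assumptions}

Condition (1) permits sharp eligibility cutoffs and limited follow-up. Let $D_t$ be the interior of the interval $\{x:a(x)b(x+t)>0\}$, and put $D=D_{\beta_0}$.

\begin{assumptions}\label{ass:id}
The only $\beta\in\cB$ with $P\in\cP_\beta$ is $\beta_0$, and the restriction of $\gamma$ to $D\times D$ is not a function of $x+y$.
\end{assumptions}

The first part of Assumption~\ref{ass:id} is identifiability, for which Lemma~\ref{lem:id} gives an explicit criterion. By Theorem~\ref{thm:bound}, the second part is necessary for inference at the rate $n^{-1/2}$.

\begin{theorem}\label{thm:sign}
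\begin{enumerate}
\item[(a)] For all $n$ and all $P\in\cP_\beta$, we have $\E_P\,\varphi^{\mathrm{sign}}\le\alpha$.
\item[(b)] Under Assumptions~\ref{ass:reg} and~\ref{ass:id}, let $\beta_n\to\beta_0$ with $\sqrt n(\beta_0-\beta_n)\to\infty$. For the hexagons of Section~\ref{app:sign}, which are built from three suitable fixed windows and a sign, the test of $H_0^{\beta_n}$ has power tending to one.
\end{enumerate}
\end{theorem}

One might hope that the frailty structure suffices without total positivity. This fails even when there is no censoring and selection depends on $T_1$ alone.

\begin{theorem}\label{thm:hard}
Let $\mathcal Q$ consist of all laws with a density proportional to $a(x)\sum_{l=1}^Kf_l(x)f_l(y)$, where $K\in\mathbb N$, the $f_l$ are positive probability densities, and $0<a\le1$. If a test based on $n$ pairs has level $\alpha$ on $\mathcal Q$, then its power is at most $\alpha$ at every $P$ with a Lebesgue density.
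\end{theorem}

Theorems~\ref{thm:sign} and~\ref{thm:hard} parallel the situation in conditional independence testing. There, \citet{shah} proved an impossibility result, and \citet{hore} restored finite-sample validity through a monotonicity assumption and ordered matching.

\subsection{The information bound}

Let $p_t(x,y)=p(x,y+t)$ be the density of $(X,Y-t)$, and put $p_*=p_{\beta_0}$ and $r=(\partial_1-\partial_2)\log s$. With $0/0:=0$, define
\begin{equation}\label{eq:info}
I:=\inf_g\iint_{x<y}\frac{p_*(x,y)\,p_*(y,x)}{p_*(x,y)+p_*(y,x)}\,\big\{r(x,y)-g(x)+g(y)\big\}^2\dd x\dd y ,
\end{equation}
where $g$ runs through the bounded measurable functions. The function $g$ represents the part of a treatment effect that selection can imitate. We call $L_n$ a \emph{valid} lower bound if $P(L_n\le\beta)\ge1-\alpha$ for all $\beta\in\cB$ and all $P\in\cP_\beta$.

\begin{theorem}\label{thm:bound}
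Let Assumption~\ref{ass:reg} hold.
\begin{enumerate}
\item[(a)] $I=0$ if and only if $\gamma$ is a function of $x+y$ on $D\times D$.
\item[(b)] Every sequence of valid lower bounds $L_n'$ satisfies
\begin{equation}\label{eq:envelope}
\limsup_{n\to\infty}P\big(L_n'>\beta_0-c/\sqrt n\big)\le\Phi\big(c\sqrt I-z_{1-\alpha}\big)\qquad\text{for all }c>0.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{A valid and efficient confidence bound}

The sign test uses each pair at most once. To attain~\eqref{eq:envelope}, we count overlapping cycles as well and give them estimated weights. The result is a U-statistic with a finely localized kernel, a device familiar from \citet{robins}.

Let $\cC=\{\bx\in\R^3:x_1<x_2<x_3\}$. A \emph{weight} is a continuous function $\omega$ with compact support in $\cC$. Let $\bar\omega$ be its extension to $\R^3$ that changes sign when two arguments are exchanged, and put
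\begin{equation}\label{eq:phi}
\phi_{\omega,t}(x,y)=\int\bar\omega(x,y,u)\,p_t(y,u)\,p_t(u,x)\dd u,\qquad
\Psi_\omega(t)=\frac13\iint\phi_{\omega,t}\,p_t,\qquad
\sigma^2_\omega(t)=\iint\phi_{\omega,t}^2\,p_t .
\end{equation}
Thus $\Psi_\omega(t)$ is a weighted excess of forward over backward cycles.

Fix once and for all weights $\omega_1,\omega_2,\dots$ such that $\omega_j$ is bounded by $1$ in absolute value, is $j$-Lipschitz, and vanishes unless $\bx\in[-j,j]^3$ and $x_2-x_1,\,x_3-x_2\ge1/j$. We require that every weight is a uniform limit of multiples of the $\omega_j$ with supports in a common compact set. A rescaled enumeration of piecewise linear weights with rational data, with zeros inserted where needed, has these properties. For $n\ge5$, set
\[
\eta=\frac1{\log n},\qquad h=\frac{\eta}{\sqrt n},\qquad J=\lceil\log\log n\rceil,\qquad m=n-\lfloor\sqrt n\rfloor,\qquad\Omega=\{\pm\omega_1,\dots,\pm\omega_J\}.
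\]

\paragraph{Test for a given weight.} Let $t\in h\mathbb Z$ and $\omega\in\Omega$. Each integer triple $\bi$ with $i_2-i_1,\,i_3-i_2\ge5$ and $\omega(h\bi)\neq0$ defines the hexagon
\begin{equation}\label{eq:hex}
A_l=[i_lh,(i_l+1)h),\qquad B_l=A_l+t+2(-1)^l\chi h,\qquad\chi=\operatorname{sgn}\omega(h\bi).
\end{equation}
It has sign $\chi$ at every $\beta\in[t,t+h)$. Let $H(z_1,z_2,z_3)$ equal $\omega(h\bi)$ if the three points occupy the forward cells of such a hexagon in some order, $-\omega(h\bi)$ if they occupy its backward cells, and $0$ otherwise. From the first $m$ pairs, compute
\[
W=\sum_{i<j<l}H(Z_i,Z_j,Z_l),\qquad
\widehat V^2=\sum_{i}\Big(\sum_{j<l,\ j,l\neq i}H(Z_i,Z_j,Z_l)\Big)^2 .
\]
With $k=2J/h+1$, $\lambda=8\log(n/\alpha)$, $\rho=k^{3/2}\lambda^2$, $\epsilon=\alpha\eta/4$ and $z=z_{1-\alpha+3\epsilon}$, define
\begin{equation}\label{eq:test}
\varphi_{t,\omega}:=1\big\{W>z\widehat V+(5z+7)\rho\,\epsilon^{-3/2}\big\}\cdot1\{N_{\max}\le\lambda/2\},
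\end{equation}
where $N_{\max}$ is the largest number of these $m$ pairs in one square of the grid $h\mathbb Z^2$.

\paragraph{Choice of the weight.} Let $\widetilde p$ be the histogram of the remaining $\lfloor\sqrt n\rfloor$ pairs on squares of side $n^{-1/6}$, truncated at height $J$. Substituting it in~\eqref{eq:phi} gives $\widetilde\Psi_\omega$ and $\widetilde\sigma_\omega$. Put $t^-=\eta(\lfloor t/\eta\rfloor-1)$, and let $\widehat\omega_t$ be the first maximizer in $\Omega$ of
\begin{equation}\label{eq:crit}
\widetilde\Psi_\omega(t^-)\big/\big\{\widetilde\sigma_\omega(t^-)+1/J\big\}.
\end{equation}
The confidence bound is
\[
L_n:=\min\big\{t\in h\mathbb Z:\ [t,t+h)\cap\cB\neq\emptyset,\ \varphi_{t,\widehat\omega_t}=0\big\},\qquad\min\emptyset:=\infty .
\]
Its construction requires no knowledge of $P$.

\begin{theorem}\label{thm:valid}
For all $n\ge5$, all $\beta\in\cB$ and all $P\in\cP_\beta$, we have $P(L_n\le\beta)\ge1-\alpha$.
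\end{theorem}

\begin{theorem}\label{thm:eff}
Under Assumptions~\ref{ass:reg} and~\ref{ass:id}, we have $I>0$ and
\[
\sqrt n\,(L_n-\beta_0)=\frac1{I\sqrt n}\sum_{i=1}^n\widetilde\ell(X_i,Y_i-\beta_0)-\frac{z_{1-\alpha}}{\sqrt I}+o_P(1)
\]
as $n\to\infty$. Here $\widetilde\ell$ is the efficient score defined in Section~\ref{app:bound}, which has mean $0$ and variance $I$. In particular, $L_n$ attains equality in~\eqref{eq:envelope} for every $c>0$.
\end{theorem}

For $\alpha=1/2$, the bound is an efficient point estimator. Exchanging $X$ and $Y$ preserves the model and the assumptions, and changes the signs of $\beta$ and of the efficient score. Hence the same construction gives an upper bound. Using both at level $\alpha/2$ yields an interval with coverage at least $1-\alpha$ and length $2z_{1-\alpha/2}/\sqrt{nI}+o_P(n^{-1/2})$.

\section{Examples}\label{sec:ex}

\begin{ex}[Weibull frailty models]\label{ex:weibull}
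Given $U$, let $T_1$ and $e^{-\beta_0}T_2$ be independent with survival function $\exp(-Ut^c)$. After weighting by $v$, let $U$ have any non-degenerate law on $(0,\infty)$. Let $a,b$ satisfy Assumption~\ref{ass:reg}(1), let $\beta_0$ be interior to $\cB$, and suppose that $D_t\ne\emptyset$ for all $t\in\cB$. Then Assumptions~\ref{ass:reg} and~\ref{ass:id} hold, with no moment condition on $U$. For a gamma frailty, the sign $+1$ works in Theorem~\ref{thm:sign}(b) wherever the windows are placed.
\end{ex}

This class contains the model of \citet{texier}. With a positive stable frailty, it also contains the dependent equal-shape scenarios simulated by \citet{munko}.

\begin{ex}[Log-normal errors]\label{ex:normal}
Let $X=U+e_1$ and $Y=\beta_0+U+e_2$, where $e_1,e_2$ are independent centered normal errors with equal variance, independent of a non-degenerate $U$. Let $a,b$ satisfy Assumption~\ref{ass:reg}(1). Then $I=0$, and $P\in\cP_t$ for every $t$.
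\end{ex}

In the normal model, where regression to the mean is usually studied, unknown selection therefore cannot be separated from a treatment effect. Example~\ref{ex:weibull} shows that this conclusion does not extend to the Weibull models used for PFS.

\section{Discussion}\label{sec:disc}

Within model~\eqref{eq:model}, a patient can serve as his or her own control although the selection is unknown. The level can be guaranteed in finite samples, and this guarantee costs nothing to first order.

The model has limits. Selection must factorize, which in general excludes censoring times that depend on $T_1$ or on the frailty. The effect is a common acceleration factor, although any specified increasing transformation can be tested by first applying its inverse to $T_2$. A systematic shortening of later treatment lines is absorbed in $\beta$, as it is in the PFS ratio. Efficiency refers to procedures based on the complete pairs; further assumptions on the censoring could make the other pairs informative.

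The results are theoretical, and we have not run simulations. The correction term in~\eqref{eq:test} is asymptotically negligible, but it is so crude that $L_n$ will be trivial at realistic sample sizes. The cycle sign test has no such correction. It may nevertheless need far more patients than a phase~II trial provides, because $I$ is small for distributions close to Example~\ref{ex:normal}. Theorem~\ref{thm:bound} shows that no valid method avoids this loss of information. A sharper calibration of the efficient test and the inclusion of covariates remain open.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:cycle} and Theorem~\ref{thm:sign}}\label{app:sign}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Put $\ell=\log s$ and $\mu([x,x']\times[y,y'])=\ell(x,y)+\ell(x',y')-\ell(x,y')-\ell(x',y)$. This function of rectangles is additive and non-negative, and hence monotone under inclusion. It is unchanged when the two sides are exchanged. For $\bx,\by\in\cC$, expanding the right-hand side gives
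\begin{equation}\label{eq:Lambda}
\Lambda(\bx,\by):=\log\frac{s(x_1,y_2)s(x_2,y_3)s(x_3,y_1)}{s(x_1,y_3)s(x_3,y_2)s(x_2,y_1)}
=\mu([x_1,x_2]\times[y_2,y_3])-\mu([y_1,y_2]\times[x_2,x_3]).
\end{equation}
Let $x_l\in A_l$ and $y_l\in B_l-\beta$. For sign $+1$, the first rectangle is contained in the second. For sign $-1$, the second is contained in the first. So $\chi\Lambda\le0$. Finally, $\Pi^+$ and $\Pi^-$ are the integrals of the numerator and the denominator in~\eqref{eq:Lambda} over the same six-dimensional box with respect to the same product measure.
\end{proof}

The last observation also shows that $\log(\Pi^+/\Pi^-)$, when defined, lies between the infimum and the supremum of $\Lambda$ on the box. Under Assumption~\ref{ass:reg}, $\mu$ has density $\gamma$. Adding $d$ to each coordinate, we get, locally uniformly in $\bx$,
\begin{equation}\label{eq:kappa}
\Lambda(\bx,\bx+d)=\int_{x_1}^{x_2}\!\!\int_{x_2}^{x_3}\{\gamma(x,y+d)-\gamma(x+d,y)\}\dd y\dd x=-d\,\kappa(\bx)+O(d^2),
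\end{equation}
where, because $r$ is antisymmetric,
\[
\kappa(\bx):=\int_{x_1}^{x_2}\!\!\int_{x_2}^{x_3}(\partial_1-\partial_2)\gamma\dd y\dd x=r(x_1,x_2)+r(x_2,x_3)+r(x_3,x_1).
\]
Differentiating in $x_1$ and $x_3$, and using the antisymmetry of $(\partial_1-\partial_2)\gamma$, we see that
\begin{equation}\label{eq:hankel}
\kappa=0\text{ on }\cC\cap D^3\quad\Longleftrightarrow\quad\gamma\text{ is a function of }x+y\text{ on }D\times D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(a) Condition on which pairs fall into which hexagon and on which hexagons are decided. The outcomes of the decided hexagons are then independent, with success odds $(\Pi^+/\Pi^-)^\chi\le1$. Hence $N^+$ is stochastically dominated by $\mathrm{Bin}(N,1/2)$.

(b) Functions of bounded variation have at most countably many discontinuities. By~\eqref{eq:hankel}, we can therefore choose $\bx^0\in\cC\cap D^3$ with $\chi:=\operatorname{sgn}\kappa(\bx^0)\ne0$ such that $a$ and $b(\cdot+\beta_0)$ are continuous at each $x^0_l$. Choose $\delta>0$ so small that the intervals $[x^0_l-2\delta,x^0_l+2\delta]$ are disjoint, both functions are bounded away from zero on them, and $\chi\kappa$ is bounded away from zero on their product.

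Divide each window $[x^0_l,x^0_l+\delta)$ into $K=\lceil\sqrt n\rceil$ equal bins, indexed modulo $K$. For each pair of indices $(i,j)$, let $A_1,A_2,A_3$ be the bins $i$, $j$ and $i+j$ of the three windows, and let $B_l=A_l+\beta_n+(-1)^l\chi\delta/K$. For large $n$, these $K^2$ hexagons have sign $\chi$ at $\beta_n$. Their cells are disjoint, because any two of $i,j,i+j$ determine the third.

Put $d_n=\beta_0-\beta_n$. By~\eqref{eq:kappa}, the log odds of a success are at least $c\,d_n-O(d_n^2+1/K)\ge c\,d_n/2$ for some $c>0$ and large $n$. Every cell has probability of exact order $1/n$. So each hexagon is decided with probability
\[
n(n-1)(n-2)(\Pi^++\Pi^-)\{1-O(1/n)\}^{n-3},
\]
which is bounded away from zero. Changing one pair changes $N$ by at most $2$, so the bounded differences inequality gives $N\ge c'n$ with probability tending to one. Under the conditioning in (a), the mean of $N^+-N/2$ is at least a constant times $Nd_n$. Its standard deviation and its critical value are $O(\sqrt N)$. Since $\sqrt nd_n\to\infty$, the claim follows.
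\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Fix $K$ and $\delta>0$. Draw $K$ independent points from $P$, and let $A_l\times B_l$ be the squares of the grid $\delta\mathbb Z^2$ that contain them. Let $Q$ be the average of the uniform laws on these squares. The event $F$ that no $A_l$ equals any $B_{l'}$ has probability tending to one as $\delta\to0$.

On $F$, the law $Q$ is a total variation limit of members of $\mathcal Q$. To see this, write $u_A$ for the uniform density on $A$, take a positive density $f_0$, and set
\[
f_l=\varepsilon u_{A_l}+(1-\varepsilon-\varepsilon^2)u_{B_l}+\varepsilon^2f_0,\qquad a=1\text{ on }\textstyle\bigcup_lA_l,\qquad a=\varepsilon^2\text{ elsewhere}.
\]
Then $af_l/\varepsilon\to u_{A_l}$ and $f_l\to u_{B_l}$ in $L^1$ as $\varepsilon\to0$. So the test rejects with probability at most $\alpha+P(F^c)$ under the mixture $\E\,Q^n$.

A sample of size $n$ from $Q$ uses distinct indices $l$, except with probability at most $n^2/K$. Given distinct indices, its law under the mixture is $P_\delta^n$, where $P_\delta$ averages the density of $P$ over grid squares. Hence the rejection probability under $P_\delta^n$ is at most $\alpha+P(F^c)+n^2/K$. Since $P_\delta\to P$ in total variation, the theorem follows by letting $\delta\to0$ and then $K\to\infty$. \hfill\qed

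\subsection{Proof of Theorem~\ref{thm:bound}}\label{app:bound}

We work in $L^2(p_*)$. Let $\cN$ be the closure of the functions $g(x)+u(x,y)$, where $g$ is bounded and measurable and $u$ is symmetric, smooth and compactly supported. It contains all symmetric elements of $L^2(p_*)$, and therefore all bounded functions of $y$. The function $\dot\ell=-\partial_2\log s$ is square integrable by Assumption~\ref{ass:reg}. The \emph{efficient score} $\widetilde\ell$ is its projection on $\cN^\perp$.

For fixed $g$, minimize $\|\dot\ell-g-u\|^2$ over the common value $u(x,y)=u(y,x)$ at each unordered pair. Since $\dot\ell(x,y)-\dot\ell(y,x)=r(x,y)$, the minimum is the integral in~\eqref{eq:info}. Thus $\|\widetilde\ell\|^2=I$.

The next lemma says that cycles of length three carry all the information. It is a continuous, weighted analogue of the Hodge decomposition on a complete graph; cf.\ \citet{jiang}. Write $\phi_\omega=\phi_{\omega,\beta_0}$ and $\sigma_\omega=\|\phi_\omega\|$. The function $q(\bx)=p_*(x_1,x_2)p_*(x_2,x_3)p_*(x_3,x_1)$ is symmetric in its three arguments. It is positive on $D^3$ and vanishes almost everywhere else.

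\begin{lem}\label{lem:dense}
The functions $\phi_\omega$, with $\omega$ ranging over all weights, form a dense subspace of $\cN^\perp$. Moreover,
\[
c_\omega:=\langle\phi_\omega,\widetilde\ell\rangle=\int_{\cC}\omega\,q\,\kappa .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
For $\xi\in L^2(p_*)$, put $\xi^\circ(x,y)=\xi(x,y)-\xi(y,x)$. Summing over the six orderings of three arguments gives
\begin{equation}\label{eq:inner}
\langle\phi_\omega,\xi\rangle=\int_{\cC}\omega\,q\,\{\xi^\circ(x_1,x_2)+\xi^\circ(x_2,x_3)+\xi^\circ(x_3,x_1)\}\dd\bx .
\end{equation}
The term in braces vanishes for $\xi=g+u$, so $\phi_\omega\in\cN^\perp$. For $\xi=\dot\ell$ it equals $\kappa$, which gives the formula for $c_\omega$.

Now let $\xi\in\cN^\perp$ be orthogonal to all $\phi_\omega$. We show that $\xi=0$. The term in braces vanishes almost everywhere on $D^3$. Fixing a suitable third argument by Fubini's theorem, we find a measurable $g$ with $\xi^\circ(x,y)=g(x)-g(y)$ almost everywhere on $D^2$. Since $\xi$ is orthogonal to all symmetric functions, $F=\xi p_*$ is antisymmetric. It therefore vanishes almost everywhere outside $D^2$. Both $\xi(x,y)F(x,y)$ and $\xi(y,x)F(x,y)$ are integrable, and
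\[
2\|\xi\|^2=\iint_{D^2}\{g(x)-g(y)\}F(x,y)\dd x\dd y .
\]
If $g$ is truncated at $\pm K$, this integral is zero, because $\xi\in\cN^\perp$. Truncation does not increase $|g(x)-g(y)|$. Dominated convergence as $K\to\infty$ gives $\xi=0$.
\end{proof}

By the lemma, $I=0$ if and only if $\kappa=0$ on $\cC\cap D^3$. Together with~\eqref{eq:hankel}, this proves (a).

For (b), take $g$ and $u$ as in the definition of $\cN$. Let $Q_t$ be the law under which $(X,Y-\beta_0)$ has a density proportional to
\[
a(x)\,b(y+\beta_0)\,s(x,y-t)\exp\{-t\,g(x)-t\,u(x,y-t)\}.
\]
Since $\gamma$ is bounded away from zero on the support of $u$, the function $se^{-tu}$ is TP$_2$ for small $|t|$. Hence $Q_t\in\cP_{\beta_0+t}$. Translation of $\sqrt s$ is differentiable in $L^2(\R^2)$, because $\sqrt s$ and $\partial_2\sqrt s$ are square integrable. The remaining factors are bounded and uniformly differentiable in $t$. So the path is differentiable in quadratic mean at $Q_0=P$, and its score $\zeta$ is the centered version of $\dot\ell-g-u$.

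Let $t_n=-c/\sqrt n$. The test $1\{L_n'>\beta_0+t_n\}$ has level $\alpha$ under $Q_{t_n}^n$. By local asymptotic normality \citep[Theorem~7.2]{vaart}, $\log(\mathrm dQ_{t_n}^n/\mathrm dP^n)$ converges under $P$ to the normal law with mean $-c^2\|\zeta\|^2/2$ and variance $c^2\|\zeta\|^2$. The Neyman--Pearson lemma then bounds the limiting power at $P^n$ by $\Phi(c\|\zeta\|-z_{1-\alpha})$. The infimum of $\|\zeta\|$ over $g$ and $u$ is $\sqrt I$. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:valid}}\label{app:valid}

We condition on the last $n-m$ pairs, so that the weight $\omega$ is fixed. Call $[ih,(i+1)h)\times[t+jh,t+(j+1)h)$ the cell $(i,j)$, with row $i$ and column $j$. Let $\pi$ be the largest cell probability. Define
\[
w(\cdot)=\binom{m-1}2\E H(\cdot,Z_2,Z_3),\qquad S=\sum_{i=1}^m\{w(Z_i)-\E w(Z_i)\},\qquad R=W-\E W-S,\qquad\bar V^2=m\,\E w(Z_1)^2 .
\]

\begin{lem}\label{lem:moments}
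For every law $P$ with $m\pi\le\lambda$, we have $|w|\le2\rho$, $\E R^2\le9\rho^2$ and $\E(\widehat V-\bar V)^2\le25\rho^2$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Three cells with $H\neq0$ can be arranged as
\begin{equation}\label{eq:cells}
(i,i'\pm2),\qquad(i',i''\pm2),\qquad(i'',i\pm2),
\end{equation}
and then $H=\bar\omega(hi,hi',hi'')$. The rows determine the three signs, and at most $k$ rows occur. Hence there are at most $2k^3$ ordered triples of cells with $H\ne0$. At most $4k$ of them have a given first cell. At most $4$ have two given cells, since the missing row differs by $2$ from one of the two given columns.

Let $H_2(z_1,z_2)=\E H(z_1,z_2,Z_3)$. As $|H|\le1$, these counts give
\[
\E H^2\le\E|H|\le2k^3\pi^3,\qquad|H_2|\le4\pi,\qquad\E H_2^2\le8k^3\pi^4,\qquad|w|\le2k\lambda^2\le2\rho .
\]
The terms of the Hoeffding decomposition \citep[Section~11.4]{vaart} are orthogonal. Its kernels of orders two and three have second moments at most $\E H_2^2$ and $\E H^2$. Therefore
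\[
\E R^2\le\binom m2(m-2)^2\E H_2^2+\binom m3\E H^2\le4k^3\lambda^4+k^3\lambda^3/3\le9\rho^2 .
\]
Let $\widehat w_i$ be the inner sum in the definition of $\widehat V^2$. Given $Z_i$, it has mean $w(Z_i)$, and the same decomposition yields
\[
\sum_i\E\{\widehat w_i-w(Z_i)\}^2\le m^4\E H_2^2+\tfrac12m^3\E H^2\le9\rho^2 .
\]
With $V^2=\sum_iw(Z_i)^2$, the triangle inequality gives $\E(\widehat V-V)^2\le9\rho^2$. If $\bar V>0$, then $\E(V-\bar V)^2\le\operatorname{Var}(V^2)/\bar V^2\le\sup w^2\le4\rho^2$. If $\bar V=0$, then $V=0$ almost surely. Minkowski's inequality completes the proof.
\end{proof}

Let $P\in\cP_\beta$, and let $t\in h\mathbb Z$ satisfy $\beta\in[t,t+h)$. If $\varphi_{t,\omega}=0$, then $L_n\le\beta$. So it suffices to show that $P(\varphi_{t,\omega}=1)\le\alpha$.

If $m\pi>\lambda$, the Chernoff bound for the count of a most likely cell gives $P(N_{\max}\le\lambda/2)\le e^{-\lambda/8}\le\alpha$.

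Now let $m\pi\le\lambda$. By Lemma~\ref{lem:cycle},
\[
\E W=m(m-1)(m-2)\sum_{\bi}\omega(h\bi)(\Pi^+_{\bi}-\Pi^-_{\bi})\le0 .
\]
The standard deviation $\sigma_S$ of $S$ is at most $\bar V$. By Lemma~\ref{lem:moments} and Chebyshev's inequality, we have $|R|\le3\rho\epsilon^{-1/2}$ and $\widehat V\ge\sigma_S-5\rho\epsilon^{-1/2}$, except with probability $2\epsilon$. Since $z>0$, a rejection then implies
\begin{equation}\label{eq:S}
S>z\sigma_S+4\rho\,\epsilon^{-3/2}.
\end{equation}
If $\sigma_S<4\rho/\epsilon$, this event has probability at most $\epsilon$ by Chebyshev's inequality. Otherwise we use the Berry--Esseen inequality, whose constant is below $1$ \citep{beek}. The summands of $S$ are bounded by $4\rho$, so the distribution function of $S/\sigma_S$ is within $4\rho/\sigma_S\le\epsilon$ of $\Phi$. In both cases, \eqref{eq:S} has probability at most $\alpha-2\epsilon$. \hfill\qed

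\subsection{Proof of Theorem~\ref{thm:eff}}

\begin{lem}\label{lem:id}
Under Assumption~\ref{ass:reg}, and with $d=t-\beta_0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P\in\cP_t$;
\item[(ii)] $\Lambda(\bx,\bx+d)=0$ on $\cC\cap D_t^3$;
\item[(iii)] $\gamma(x,y+d)=\gamma(x+d,y)$ on $D_t\times D_t$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
Assume (i). Take hexagons of each sign at $t$ for which $A_l$ and $B_l-t$ shrink to $x_l$. Then $\log(\Pi^+/\Pi^-)\to\Lambda(\bx,\bx+d)$, and Lemma~\ref{lem:cycle} gives (ii). Differentiating~\eqref{eq:kappa} in $x_1$ and $x_3$ shows that (ii) implies (iii), because the integrand is antisymmetric.

Assume (iii), and let $S_1,S_2$ be the interiors of $\{a>0\}$ and $\{b(\cdot+t)>0\}$. The function $\gamma(x,y+d)$ on $S_1\times S_2$ is symmetric on $(S_1\cap S_2)^2=D_t^2$. By reflection, and by zero elsewhere, it extends to a symmetric, locally bounded function $\gamma'\ge0$. Then $s'(x,y)=\exp\int_0^x\int_0^y\gamma'$ is symmetric and TP$_2$. The logarithm of $s(x,y+d)/s'(x,y)$ has zero increments over all rectangles in $S_1\times S_2$. So this ratio is a product of a function of $x$ and a function of $y$ there, which proves (i).
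\end{proof}

We have $I>0$ by Theorem~\ref{thm:bound}(a). In the rest of this section, $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CJ^CB$ for large $n$. The constant $C$ does not depend on $n$, on $\omega\in\Omega$, or on $t$ within distance $1$ of $\cB$. Note that $J^C\eta^c\to0$ for all $c,C>0$. All integrals extend over windows of side length at most $CJ$, since the weights are supported in $[-J,J]^3$.

\paragraph{Step 1: Continuity.} Let $\operatorname{osc}_\delta(x)$ be $\delta$ plus the oscillations of $a$ and $b(\cdot+t)$ on $[x-\delta,x+\delta]$. For bounded $\delta$ this function is bounded, and by bounded variation its integral over a window is $O(\delta)$. Moreover,
\begin{equation}\label{eq:osc}
|p_t(x',y')-p_t(x,y)|\lesssim\operatorname{osc}_\delta(x)+\operatorname{osc}_\delta(y)\qquad\text{if }|x-x'|,\ |y-y'|\le\delta .
\end{equation}
It follows that $\Psi_\omega$ and $\sigma_\omega^2$ are $O(1)$-Lipschitz in $t$, and that
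\begin{equation}\label{eq:phicont}
\E\{\phi_{\omega,t}(X,Y-t)-\phi_\omega(X,Y-\beta_0)\}^2\lesssim|t-\beta_0| .
\end{equation}
By~\eqref{eq:osc}, the histogram has integrated bias $O(n^{-1/6})$ on a window. Its pointwise variance is $O(n^{-1/6})$. Truncation at $J$ does not increase its error once $J\ge\sup p$. Since $\Psi_\omega(t)$ and $\sigma^2_\omega(t)$ are integrals of products of bounded densities, we have
\begin{equation}\label{eq:pilot}
\sup_{\omega,t}\big\{|\widetilde\Psi_\omega(t)-\Psi_\omega(t)|+|\widetilde\sigma_\omega(t)-\sigma_\omega(t)|\big\}\le\eta^2
\end{equation}
with probability tending to one. From now on we condition on the last $n-m$ pairs and assume~\eqref{eq:pilot}.

\paragraph{Step 2: The drift.} Let $G(\bx,d)$ be the numerator minus the denominator in~\eqref{eq:Lambda} at $\by=\bx+d$. Then
\[
\Psi_\omega(t)=\int_{\cC}\omega(\bx)\prod_{l=1}^3\{a(x_l)b(x_l+t)\}\,G(\bx,t-\beta_0)\dd\bx .
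\]
The second derivative of $G$ in $d$ is bounded. Hence $G(\bx,d)=-d\,\kappa(\bx)s(x_1,x_2)s(x_2,x_3)s(x_3,x_1)+O(d^2)$ uniformly in $\bx$. Also, $\int|b(x+t)-b(x+\beta_0)|\dd x\lesssim|t-\beta_0|$. With Lemma~\ref{lem:dense}, this gives
\begin{equation}\label{eq:drift}
\Psi_\omega(t)=c_\omega(\beta_0-t)+O\big((\beta_0-t)^2\big).
\end{equation}
For a fixed weight, the constant in~\eqref{eq:drift} does not involve $J$. Some $\omega_j$ has $c_{\omega_j}\neq0$, because $I>0$. For each $t\in\cB\setminus\{\beta_0\}$, Lemma~\ref{lem:id} and Assumption~\ref{ass:id} provide some $\omega_j$ with $\Psi_{\omega_j}(t)\ne0$. By continuity and compactness, finitely many weights suffice for all $t$. So there is a $c_0>0$ such that, for large $n$,
\begin{equation}\label{eq:sep}
\max_{\omega\in\Omega}\Psi_\omega(t)\ge c_0|t-\beta_0|\qquad\text{for all }t\in\cB .
\end{equation}

\paragraph{Step 3: The selected weights.} Lemma~\ref{lem:dense} and the Cauchy--Schwarz inequality give $c_\omega\le\sigma_\omega\sqrt I$ and
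\[
\max_{\omega\in\Omega}\frac{c_\omega}{\sigma_\omega+1/J}\to\sqrt I .
\]
Consider first the grid points $t$ with $-n^{-2/5}\le\beta_0-t\le\eta^{1/2}$. For them, $\beta_0-t^-\in[\eta/2,2\eta^{1/2}]$. By~\eqref{eq:pilot}, \eqref{eq:drift} and Step~1, the criterion~\eqref{eq:crit} divided by $\beta_0-t^-$ equals $c_\omega/(\sigma_\omega+1/J)+O(\eta^{1/4})$. Hence $\omega=\widehat\omega_t$ satisfies $c_\omega/(\sigma_\omega+1/J)\to\sqrt I$, uniformly in these $t$. Consequently, for large $n$,
\begin{equation}\label{eq:good}
\sigma_\omega\ge\frac{c_\omega}{\sqrt I}\ge\frac1{2J},\qquad\frac{c_\omega}{\sigma_\omega}\to\sqrt I,\qquad
\Big\|\frac{\phi_\omega}{\sigma_\omega}-\frac{\widetilde\ell}{\sqrt I}\Big\|^2=2-\frac{2c_\omega}{\sigma_\omega\sqrt I}\to0 .
\end{equation}
By~\eqref{eq:drift}, also $\Psi_\omega(t)=c_\omega(\beta_0-t)\{1+o(1)\}$.

Next let $\beta_0-t>\eta^{1/2}$. By~\eqref{eq:pilot}, \eqref{eq:sep} and Lipschitz continuity, $\max_\omega\widetilde\Psi_\omega(t^-)\ge c_0(\beta_0-t)/2$. The denominators in~\eqref{eq:crit} lie between $1/J$ and $O(1)$, and $\Psi_\omega(t)=\widetilde\Psi_\omega(t^-)+O(\eta)$. Combining the two ranges, we find that $\Psi_{\widehat\omega_t}(t)$ is positive and
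\begin{equation}\label{eq:far}
\beta_0-t\lesssim\Psi_{\widehat\omega_t}(t)\qquad\text{for all grid points }t<\beta_0 .
\end{equation}

\paragraph{Step 4: Linearization.} We claim that, on the window outside which both sides vanish,
\begin{equation}\label{eq:w}
\frac{w(x,y+t)}{m^2h^3}=\phi_{\omega,t}(x,y)+O\big(\operatorname{osc}_{5h}(x)+\operatorname{osc}_{5h}(y)\big).
\end{equation}
Let $(x,y+t)$ lie in the cell $(i,j)$. Then $w(x,y+t)/\{(m-1)(m-2)\}$ is a sum over the triples~\eqref{eq:cells} whose first cell is $(i,j)$. Each term is $\bar\omega(hi,hi',hi'')$ times the probabilities of the other two cells. By~\eqref{eq:osc}, for every $u$ in row $i''$, this term equals
\[
h^4\big\{\bar\omega(x,y,u)p_t(y,u)p_t(u,x)+O\big(\operatorname{osc}_{5h}(x)+\operatorname{osc}_{5h}(y)+\operatorname{osc}_{5h}(u)\big)\big\}.
\]
For given $i''$, only $i'=j\pm2$ can occur. If $|\bar\omega(hi,hj,hi'')|>2Jh$, both candidates give the same ordering of the rows and the same sign $\chi$, and both satisfy the gap condition for large $n$. Then exactly one of them is compatible with~\eqref{eq:hex}. Otherwise $\bar\omega(x,y,u)=O(h)$, and any contribution is absorbed in the error term. Averaging over $u$ in each row and summing over $i''$ proves~\eqref{eq:w}.

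Put $M=m^{5/2}h^3\sim n\eta^3$. Since $\E W=m\E w(Z_1)/3$, \eqref{eq:w} gives $\E W/M=\sqrt m\,\Psi_\omega(t)+O(\eta)$. As $p$ is bounded, $m\pi\le1$ for large $n$, so Lemma~\ref{lem:moments} applies. In addition, $P(N_{\max}>\lambda/2)\le m/\lceil\lambda/2\rceil!\to0$. Furthermore, $\rho\epsilon^{-3/2}/M\le n^{-1/5}$ for large $n$.

Let $\mathbb G_m$ be the empirical process of $(X_i,Y_i-\beta_0)$, $i\le m$. Let $\Gamma_t$ be $W$ minus its critical value in~\eqref{eq:test}, divided by $M$, for $\omega=\widehat\omega_t$. Lemma~\ref{lem:moments}, \eqref{eq:phicont} and~\eqref{eq:w} yield
\begin{equation}\label{eq:lin}
\Gamma_t=\sqrt m\,\Psi_\omega(t)+\mathbb G_m\phi_\omega-z\sigma_\omega+O(\eta)+\Xi_t,\qquad\E\,\Xi_t^2\lesssim|t-\beta_0|+n^{-2/5}.
\end{equation}
On the event $\{N_{\max}\le\lambda/2\}$, the grid point $t$ is rejected if and only if $\Gamma_t>0$.

\paragraph{Step 5: Inversion.} For $\beta_0-t>n^{-2/5}$, all terms in~\eqref{eq:lin} except the first have second moment $O(1)$. By~\eqref{eq:far} and Markov's inequality, the probability that $\Gamma_t\le0$ for some such grid point is
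\[
\lesssim\sum_t\frac1{n(\beta_0-t)^2}\lesssim\frac{n^{2/5}}{nh}=n^{-1/10}\log n,
\]
which tends to zero.

For the grid points with $|t-\beta_0|\le n^{-2/5}$, we have $\sum_t\E\,\Xi_t^2\lesssim n^{-3/10}\log n$. So $\max_t|\Xi_t|\le\eta$ with probability tending to one. In this range, $t^-$ and hence $\widehat\omega_t$ take at most two values. Dividing~\eqref{eq:lin} by $\sigma_{\widehat\omega_t}$ and using~\eqref{eq:good} and $m/n\to1$, we obtain, uniformly in this range,
\[
\frac{\Gamma_t}{\sigma_{\widehat\omega_t}}=\sqrt{nI}\,(\beta_0-t)\{1+o(1)\}+\frac{\mathbb G_n\widetilde\ell}{\sqrt I}-z_{1-\alpha}+o_P(1).
\]
Let $t^*=\beta_0+n^{-1/2}(\mathbb G_n\widetilde\ell/I-z_{1-\alpha}/\sqrt I)$, so that $t^*-\beta_0=O_P(n^{-1/2})$, and fix $c>0$. With probability tending to one, all grid points below $t^*-c/\sqrt n$ are rejected, and none in $[t^*+c/\sqrt n,\,t^*+2c/\sqrt n]$ is rejected. The latter interval contains grid points, since $h=o(n^{-1/2})$ and $\beta_0$ is interior to $\cB$. Hence $L_n=t^*+o_P(n^{-1/2})$. Equality in~\eqref{eq:envelope} follows from the central limit theorem. \hfill\qed

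\subsection{Verification of Examples~\ref{ex:weibull} and~\ref{ex:normal}}

In both examples, $s$ is a mixture of functions $f(x-u)f(y-u)$, where $f$ is a positive density with bounded derivatives of all orders and finite Fisher information. By convexity of the Fisher information, Assumption~\ref{ass:reg}(2) holds as soon as $\gamma>0$.

In Example~\ref{ex:weibull}, we may rescale the log-times so that $c=1$. Let $K(u)=\log\E(U^2e^{-uU})$ for $u>0$. This function is analytic and decreasing, and $K''>0$ because $U$ is non-degenerate. We have
\[
\log s(x,y)=x+y+K(e^x+e^y),\qquad\gamma(x,y)=e^{x+y}K''(e^x+e^y)>0 .
\]
Suppose that Assumption~\ref{ass:id} fails. By Lemma~\ref{lem:id} and analyticity, failure of either part implies that $\gamma(x,y+d)=\gamma(x+d,y)$ on $\R^2$ for some $d\neq0$. Letting $x\to-\infty$ after cancelling $e^{x+y+d}$ gives $K''(e^du)=K''(u)$ for all $u>0$. Then $K''$ is bounded away from zero, which contradicts $K'\le0$. For a gamma frailty, $K'''<0$. So $(\partial_1-\partial_2)\gamma=e^{x+y}(e^x-e^y)K'''(e^x+e^y)$ is positive for $x<y$, and $\kappa>0$ on $\cC$.

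In Example~\ref{ex:normal} with error variance $\sigma^2$, we have $\log s(x,y)=-(x^2+y^2)/(2\sigma^2)+K(x+y)$ for a function $K$ with $K''>0$. Thus $\gamma(x,y)=K''(x+y)$, and the claims follow from Theorem~\ref{thm:bound}(a) and Lemma~\ref{lem:id}. \hfill\qed

\end{document}
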